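\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{R}[Th]{Remark}

\begin{document}
\title[Entropy of Banach spaces of polynomials]{Metric entropy and universality of Banach spaces of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomials of degree at most $d$, with supremum norms on compact subsets of $\RR^n$, form a family of Banach spaces. For $n\ge2$ we prove that its $\eps$-entropy in the Banach--Mazur compactum is of exact order $d^n(\eps^{-n/2}+\ln d)$, answering a question of A.~Brudnyi. The logarithm is forced by universality: every subspace of $\ell^\infty_L$ with $L\le c\,d^{n/2}$ is, up to a factor $4$, a direct summand of a space in the family. We also show that the diameter of the family is $O(d^{n-1}\ln^5d)$.
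\end{abstract}

\maketitle

\section{Main Results}
Let $\mathcal B_N$ be the {\em Banach--Mazur compactum}, that is, the set of isometry classes of $N$-dimensional real Banach spaces with the multiplicative distance
\[
d_{BM}(E,F):=\min\{\|u\|\cdot\|u^{-1}\|\,:\, u:E\to F\ \text{is an isomorphism}\}.
\]
The {\em $\eps$-entropy} $H(S,\eps)$ of $S\subset\mathcal B_N$ is the logarithm of the least number of balls $\{F: d_{BM}(E,F)<1+\eps\}$ needed to cover $S$. (Our estimates hold whether or not the centers must lie in $S$.) The whole compactum has diameter of order $N$, see \cite{G}, and for fixed $\eps$ its entropy is exponential in $N$, see \cite{P}.

We write $\PP_d^n$ for the real polynomials of degree at most $d$ in $n$ variables and put $N=N_d:=\binom{d+n}{n}$. A compact set $K\subset\RR^n$ is {\em $d$-determining} if $\|f\|_K:=\max_K|f|$ is a norm on $\PP_d^n$. The resulting Banach space is denoted by $\PP_d^n|_K$, and
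\[
\fP_{d,n}:={\rm cl}\,\{\PP_d^n|_K\,:\,K\ \text{is $d$-determining}\}\subset\mathcal B_N .
\]
Passing to small closed neighbourhoods of $K$, one sees that the closure is unchanged if only sets determining in all degrees are allowed. Throughout, $d\ge2$, and $c,C$ are positive constants depending only on $n$, unless stated otherwise.

Brudnyi \cite{B} proved that for $0<\eps\le\frac12$
\begin{equation}\label{old}
H(\fP_{d,n},\eps)\le C\,d^{2n}(\ln d)^{n+1}\,\eps^{-n}\bigl(\ln\tfrac1\eps\bigr)^{n+1}.
\end{equation}
He asked for the sharp behaviour of this entropy as $\eps\to0$ and $d\to\infty$, and for the order of the diameter of $\fP_{d,n}$. Our main theorem answers the first question for all $n\ge2$, simultaneously in both parameters.

\begin{Th}\label{te1}
Let $n\ge2$. There is $\eps_0=\eps_0(n)>0$ such that for all $d\ge2$ and $0<\eps\le\eps_0$
\begin{equation}\label{main}
c\,d^n\bigl(\eps^{-n/2}+\ln d\bigr)\le H(\fP_{d,n},\eps)\le C\,d^n\bigl(\eps^{-n/2}+\ln d\bigr).
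\end{equation}
For $n=1$ the upper bound remains true, and so does the lower bound with the term $\ln d$ omitted.
\end{Th}

The term $(d/\sqrt\eps)^n$ counts the shapes of $K$ at scale $\sqrt\eps/d$. The term $d^n\ln d$ has a different source: spaces with no apparent relation to polynomials occur as direct summands.

\begin{Th}\label{te2}
Let $n\ge2$ and $b:=\lfloor\sqrt{d/n}\rfloor\ge1$. For every $m$-dimensional subspace $Y\subset\ell^\infty_{b^n}$ there is a finite $d$-determining set $K\subset\RR^n$ such that
\[
d_{BM}\bigl(\PP_d^n|_K,\ Y\oplus_\infty\ell^\infty_{N-m}\bigr)<4 .
\]
\end{Th}

The order $d^{n/2}$ of the ambient dimension is optimal, see (B) below. Taking for $Y$ random spaces of Gluskin's type, we find that the logarithmic term survives at very large distances.

\begin{C}\label{c1}
Let $n\ge2$ and $0<\delta<\frac n4$. For all $d\ge d_0(n,\delta)$ the set $\fP_{d,n}$ contains at least $\exp\bigl(c(n,\delta)\,d^n\ln d\bigr)$ spaces with mutual distances greater than $d^{\,n/4-\delta}$.
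\end{C}

To the second question we give a partial answer. The diameter is smaller than that of $\mathcal B_N$ by a power of $d$.

\begin{Th}\label{te3}
For all $n\ge1$ and $d\ge2$ there is one space $F\in\mathcal B_N$, an $\ell^\infty$-sum of Euclidean spaces, such that
\[
d_{BM}(E,F)\le C\,d^{(n-1)/2}(\ln d)^{5/2}\quad\text{for all}\quad E\in\fP_{d,n}.
\]
Moreover,
\[
c\max\{d^{(n-1)/2},\,\ln d\}\le{\rm diam}\,\fP_{d,n}\le C\,d^{n-1}(\ln d)^5 .
\]
\end{Th}

\section{Model Case: Polynomials on Planar Sets}
Let $n=2$, so that $N$ is about $d^2/2$. Theorem \ref{te2} then reads as follows.\medskip

\noindent (A) {\em If $d\ge 8L$, then every subspace of $\ell^\infty_L$ is, up to a factor $4$, a direct summand of $\PP_d^2|_K$ for some finite set $K\subset\RR^2$, and the complementary summand is an $\ell^\infty$-space.}\medskip

By \cite[Property (B)]{B}, spaces $\PP_d^2|_K$ contain copies of $\ell^\infty_L$ with $L$ proportional to $d$, and hence copies of all its subspaces. The new feature in (A) is complementation.

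The relation between $d$ and $L$ cannot be improved. We state this for all $n\ge2$.\medskip

\noindent (B) {\em Fix $\Lambda\ge1$ and let $d$ be large. Suppose that for every subspace $Y\subset\ell^\infty_L$ of dimension $m\le N$ the space $Y\oplus_\infty\ell^\infty_{N-m}$ is within distance $\Lambda$ of $\fP_{d,n}$. Then $L\le Cd^{n/2}$.}\medskip

To see this, apply Lemma \ref{gluskin} below with $\eta=\frac14$, $k=N-m$ and the largest even $m\le\min\{N,L/q\}$. Unless $m$ is bounded in terms of $\Lambda$, we obtain $m^{m^2}$ points of $\fP_{d,n}$ with mutual distances greater than $4$. Theorem \ref{te1} gives $m^2\ln m\le Cd^n\ln d$. So $m\le Cd^{n/2}$, and (B) follows.\smallskip

Next, Theorem \ref{te1} and Corollary \ref{c1} show that the entropy has a long plateau.\medskip

\noindent (C) {\em Fix $0<\delta<\frac14$. For large $d$, up to factors depending only on $\delta$, the entropy $H(\fP_{d,2},\eps)$ equals $d^2/\eps$ when $\eps\le1/\ln d$, and equals $d^2\ln d$ when $1/\ln d\le\eps\le d^{\,1/4-\delta}$.}

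\begin{R}
{\rm Estimate \eqref{old} is obtained by embedding $\PP_d^n|_K$ into a space $\ell^\infty_M$ and counting all $N$-dimensional subspaces of the latter. This count cannot give \eqref{main}. By Lemma \ref{gluskin}, for large even $N$ these subspaces have entropy at least $N^2\ln N$ already when $M$ is a fixed large multiple of $N$. Our proof uses instead that a Lagrange basis of $\PP_d^n$ depends on only $nN$ parameters.}
\end{R}

\begin{R}
{\rm Two points remain open. For $n=1$, Theorem \ref{te1} gives the sharp order $d/\sqrt\eps$ only in the range $\eps\le(\ln d)^{-2}$, and we do not know whether the term $d\ln d$ is needed. Also, Theorem \ref{te3} does not determine the order of the diameter. It lies between $\ln d$ and $(\ln d)^5$ on the line, and between $\sqrt d$ and $d(\ln d)^5$ in the plane.}
\end{R}

\section{Proofs}
We begin with an auxiliary covering estimate for a fixed-degree version of Dubiner's distance \cite{Du}. Estimates of this kind appear in \cite{DP} for convex bodies and in \cite{PV} for uniformly perfect subsets of the line. The idea of comparing reproducing kernels of degrees $D$ and $2D$ comes from Bos and Vianello \cite{BV}, and the choice of weights is Forster's \cite{F}.

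\begin{Lm}\label{cells}
Let $K\subset\RR^n$ be compact and $0<\delta\le1$. Then $K$ can be partitioned into at most $C(d/\delta)^n$ sets, called {\em $\delta$-cells}, so that
\begin{equation}\label{dub}
|\arccos f(x)-\arccos f(y)|\le\delta
\end{equation}
whenever $x,y$ lie in one cell, $f\in\PP_d^n$ and $\|f\|_K\le1$.
\end{Lm}

\begin{proof}
The supremum over $f$ of the left side of \eqref{dub} is a pseudometric on $K$. It suffices to bound the cardinality $M$ of a finite set $S\subset K$ whose points have mutual distances greater than $\delta/2$.

Take distinct $x,y\in S$ and a polynomial $f$ witnessing their separation. Apply Jackson's operator \cite[Ch.~7]{DL} to the even periodic extension of the function $\min\{1,2|t-\arccos f(x)|/\delta\}$, $t\in[0,\pi]$. We get a polynomial $u$ of degree at most $k:=\lceil C/\delta\rceil$ such that $u(\cos t)$ takes values in $[0,1]$ and approximates this function within $\frac18$. With $D:=kd$, the polynomial $g:=u\circ f\in\PP_D^n$ satisfies
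\begin{equation}\label{osc}
\max_Sg-\min_Sg<2\,|g(x)-g(y)| .
\end{equation}
From now on we use only these finitely many strict inequalities, which persist under small perturbations of $S$. We may therefore assume that $M\ge N_{2D}$, that $S$ is $2D$-determining, and that every $N_D$ points of $S$ form a $D$-determining set.

Let $v_x\in\RR^{N_D}$ list the values at $x$ of the monomials of degree at most $D$. By the Cauchy--Binet formula,
\[
\Phi(t):=\ln\det\sum_{x\in S}e^{t_x}v_xv_x^T=\ln\sum_{J\subset S,\ \card J=N_D}c_J\exp\sum_{x\in J}t_x
\]
with all $c_J>0$. As $N_D<M$, the function $\Phi$ tends to $+\infty$ at infinity on the hyperplane $\sum t_x=0$. So it attains a minimum there, at which all its partial derivatives are equal. Let $\mu$ be the measure with the corresponding weights $\mu_x=e^{t_x}$. Denote by $k_x$ and $k'_x$ the reproducing kernels at $x$ of $\PP_D^n$ and $\PP_{2D}^n$ in $L^2(\mu)$. Since $\partial\Phi/\partial t_x=\mu_x\|k_x\|^2$, we have
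\[
\mu_x\|k_x\|^2=\frac{N_D}{M}\quad(x\in S),\qquad\sum_{x\in S}\mu_x\|k_x'\|^2=N_{2D}\le2^nN_D .
\]
Hence $\|k'_x\|^2\le2^{n+1}\|k_x\|^2$ for all $x$ in a set $S'$ of at least $M/2$ points.

For distinct $x,y\in S'$ take $g$ as in \eqref{osc} and put $G:=(g-g(y))k_x\in\PP^n_{2D}$. Then $G$ is orthogonal to $k'_y$, and so
\[
{\rm dist}(k'_x,\RR k'_y)\ge\frac{|G(x)|}{\|G\|}\ge\frac{\|k_x\|}{2}\ge c\,\|k'_x\| .
\]
Thus the lines spanned by $k'_x$, $x\in S'$, are $c$-separated in the Fubini--Study metric of the projective space of the complexification of $\PP_{2D}^n\subset L^2(\mu)$. They lie on a Veronese variety, which has complex dimension $n$ and degree $(2D)^n$. By Wirtinger's theorem its volume is $(2\pi D)^n/n!$. By Lelong's inequality, a ball of radius $r\le\frac12$ centered on the variety contains a part of it of volume at least $cr^{2n}$, whatever the ambient dimension. (See \cite[\S\S13--15]{Ch} for both facts.) Comparing volumes gives $M\le CD^n$.
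\end{proof}

Note that $|f(x)-f(y)|\le\delta\|f\|_K$ on each $\delta$-cell. Choosing a point in each $\frac14$-cell, we obtain a set $S_K\subset K$ with
\begin{equation}\label{SK}
\card S_K\le Cd^n,\qquad\|f\|_{S_K}\ge\tfrac34\|f\|_K\quad(f\in\PP_d^n).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{te1}]
Let $n\ge1$ and $0<\eps\le\frac12$. For $z=(z_1,\dots,z_N)\in(\RR^n)^N$ with nonzero Vandermonde determinant $W(z)$, let $\ell^z=(\ell^z_1,\dots,\ell^z_N)$ be the Lagrange basis of $\PP_d^n$. Put
\[
V_z:=\{x\in\RR^n:\|\ell^z(x)\|_\infty\le1\}.
\]
This set is compact, because the coordinate functions are combinations of the $\ell^z_j$. Let $\mathcal K_z$ be the family of compact sets $K$ with $\{z_1,\dots,z_N\}\subset K\subset V_z$. Every $d$-determining set $K$ belongs to some $\mathcal K_z$: take Fekete points, that is, maximize $|W|$ on $K^N$.\smallskip

{\em Step 1. Few tuples $z$ are needed.} We use the following fact, in the spirit of Warren's bound \cite{W}. Given $s\ge2$ polynomials of degree at most $D$, $D\ge2$, on $\RR^p\times\RR^n$, let $\Sigma(z)\subset\{-1,0,1\}^s$ be the set of their sign vectors at the points $(z,x)$, $x\in\RR^n$. Then
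\begin{equation}\label{signs}
\card\{\Sigma(z):z\in\RR^p\}\le(sD)^{Cp}.
\end{equation}
Indeed, apply $n$ times the projection step of cylindrical algebraic decomposition \cite[Ch.~5]{BPR}. This yields at most $(sD)^C$ polynomials in $z$, of degree at most $(sD)^C$, such that $\Sigma$ is constant on every connected set on which their signs are constant. Further, the sign conditions of $s'$ polynomials of degree at most $D'$ on $\RR^p$ have at most $(Cs'D')^p$ connected components in total \cite[Ch.~7]{BPR}. This proves \eqref{signs}.

Put $q:=\lceil N/\eps\rceil$ and apply \eqref{signs}, with $p=nN$, to the functions
\[
W(z)^2\,\bigl(q\ell^z_j(x)-k\bigr),\qquad1\le j\le N,\quad k\in\Z,\quad|k|\le q .
\]
By Cramer's rule they are polynomials in $(z,x)$ of degree at most $2dN$. So the tuples $z$ fall into at most $\exp(Cd^n\ln(d/\eps))$ classes according to $\Sigma(z)$.

Suppose $\Sigma(z)=\Sigma(w)$ and $K\in\mathcal K_z$. Define
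\[
K':=\{y\in V_w:\|\ell^w(y)-\ell^z(x)\|_\infty\le1/q\ \text{for some}\ x\in K\}.
\]
Then $K'\in\mathcal K_w$. For each $x\in K$ there is a point $y$ with the same sign vector at $(w,y)$ as at $(z,x)$, and this $y$ lies in $K'$. Thus $\ell^z(K)$ and $\ell^w(K')$ are at Hausdorff distance at most $1/q$ in $\ell^\infty_N$. Therefore the norms $\|\sum a_j\ell^z_j\|_K$ and $\|\sum a_j\ell^w_j\|_{K'}$ differ by at most $\eps\|a\|_\infty$. Both are at least $\|a\|_\infty$, so
\begin{equation}\label{transfer}
d_{BM}(\PP_d^n|_K,\PP_d^n|_{K'})\le(1+\eps)^2 .
\end{equation}

{\em Step 2. A coarse partition of $\mathcal K_z$.} Call a family $\mathcal C\subset\mathcal K_z$ {\em $t$-tight} if $\|f\|_K\ge(1-t)\|f\|_{K'}$ for all $K,K'\in\mathcal C$ and $f\in\PP_d^n$. Partition $V_z$ into at most $C(dN)^n$ cells with $\delta=\frac1{4N}$. Classify the sets $K\in\mathcal K_z$ by the collection of cells that meet $S_K$. By \eqref{SK} there are at most $\exp(Cd^n\ln d)$ classes. Lagrange interpolation gives $\|f\|_{V_z}\le N\|f\|_{K'}$ for all $K'\in\mathcal K_z$. Hence for $K,K'$ in one class
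\[
\|f\|_K\ge\|f\|_{S_{K'}}-\tfrac1{4N}\|f\|_{V_z}\ge\tfrac12\|f\|_{K'} ,
\]
so that each class is $\frac12$-tight.\smallskip

{\em Step 3. Refinement.} We claim that a $t$-tight family $\mathcal C$, $t\le\frac12$, splits into at most $\exp(Cd^nt^{-n/2})$ families that are $\frac t2$-tight.

Let $U\subset V_z$ be the closure of the union of the members of $\mathcal C$. Partition $U$ into cells with $\delta=\sqrt t/8$, and classify $K\in\mathcal C$ by the collection of cells that it meets. The number of classes is as claimed.

Let $K,K'$ be in one class and $\|f\|_U=1$. Changing the sign of $f$ if necessary, choose $x\in K'$ with $f(x)=\|f\|_{K'}=\cos\theta$, $\theta\in[0,\frac\pi2]$. Tightness gives $\cos\theta\ge1-t$, whence $\sin\theta\le\sqrt{2t}$. For a point $y\in K$ in the cell of $x$, inequality \eqref{dub} yields
\[
f(y)\ge\cos(\theta+\delta)\ge\cos\theta-\delta\sin\theta-\tfrac12\delta^2\ge\cos\theta-\tfrac t4\ge\bigl(1-\tfrac t2\bigr)\|f\|_{K'} .
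\]
This proves the claim.

Apply the claim with $t=\frac12,\frac14,\dots$ and sum the geometric series in the exponent. Together with Step 2, this splits $\mathcal K_z$ into at most $\exp(Cd^n(\ln d+\eps^{-n/2}))$ families that are $\eps$-tight. Within each of them the distances are at most $(1-\eps)^{-2}$.

Now fix one tuple $z$ in each class of Step 1 and one set in each of the resulting families. By \eqref{transfer}, the corresponding spaces approximate every point of $\fP_{d,n}$ within $(1+\eps)^2(1-\eps)^{-2}$. It remains to replace $\eps$ by $\eps/10$ and to use $\ln(1/\eps)\le C\eps^{-n/2}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{te1}]
For $n\ge2$ and large $d$, the bound $cd^n\ln d$ follows from Corollary \ref{c1}, which is proved independently below. For bounded $d$ it is absorbed by the other term. So we have to prove that $H(\fP_{d,n},\eps)\ge cd^n\eps^{-n/2}$ for all $n\ge1$. The point is to show that a near-isometry almost preserves point evaluations.\smallskip

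{\em Step 1. Estimates on the cube.} Let $I:=[-1,1]^n$, $Q:=[-\frac12,\frac12]^n$ and
\[
\rho(x,y):=\sup\{|f(x)-f(y)|:f\in\PP_d^n,\ \|f\|_I\le1\}.
\]
There is $\Lambda=\Lambda(n)\ge1$ such that for $x\in Q$, $y\in I$
\begin{equation}\label{rho}
\Lambda^{-1}\min\{1,d|x-y|\}\le\rho(x,y)\le\Lambda\min\{1,d|x-y|\}.
\end{equation}
The upper bound is Bernstein's inequality for $f(\cos\theta_1,\dots,\cos\theta_n)$. For the lower bound choose $i$ maximizing $|x_i-y_i|$ and put $t:=\arcsin(|x_i-y_i|/2)$. Let $j$ be the largest odd integer not exceeding $\min\{d,\frac\pi{2t}\}$, and let $T_j$ be the Chebyshev polynomial. Then $w\mapsto T_j((w_i-x_i)/2)$ vanishes at $x$ and has modulus $\sin jt$ at $y$.

Next, put $k:=\lfloor d/2\rfloor$ and let $F$ be the polynomial of degree $k$ given by Fej\'er's kernel,
\[
F(\sin^2t)=\Bigl(\frac{\sin(k+1)t}{(k+1)\sin t}\Bigr)^2 .
\]
On $[0,\frac\pi2]$ we have $1-F(\sin^2t)\ge c\min\{1,k^2t^2\}$. So for $x\in Q$ the polynomial $p_x(y):=F(|x-y|^2/4n)\in\PP_d^n$ satisfies
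\begin{equation}\label{peak}
p_x(x)=1,\qquad0\le p_x(y)\le1-c\rho(x,y)^2\quad(y\in I).
\end{equation}

{\em Step 2. The sets $K_a$.} Put $\lambda:=5\Lambda^2$, $A:=\lceil4(2\lambda+3)^n\rceil$ and $h:=\gamma\sqrt\eps/d$. The large constant $\gamma=\gamma(n)$ is chosen below. After that we choose $\eps_0$, so that $\eps$ and $dh$ are as small as we need.

The grid $\Gamma:=h\Z^n\cap[-\frac12,\frac12-h]^n$ has $M\ge(2h)^{-n}$ points. Given $a:\Gamma\to\{1,\dots,A\}$, attach to each $z\in\Gamma$ the {\em cluster}
\[
\Bigl\{z+\frac{jh}{4\lambda A}\,e_1\,:\,j=0,1,\dots,a(z)\Bigr\}\subset Q .
\]
Clusters have diameter at most $h/(4\lambda)$ and lie at least $3h/4$ apart. Let $K_0$ be a maximal subset of $I$ whose points are at $\rho$-distance at least $\frac14$ from each other and from $Q$. It is finite, possibly empty. Let $K_a$ be the union of $K_0$ and all the clusters, and $X_a:=\PP_d^n|_{K_a}$.

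Every point of $I$ is within $\rho$-distance $\frac12$ of $K_a$. Hence $\|f\|_I\le2\|f\|_{K_a}$, and the evaluation functionals satisfy
\begin{equation}\label{dual}
\rho(x,y)\le\|\delta_x-\delta_y\|_{X_a^*}\le2\rho(x,y).
\end{equation}
The unit ball of $X_a^*$ is the absolutely convex hull of $\{\delta_x\}_{x\in K_a}$.\smallskip

{\em Step 3. Rigidity.} Suppose $X_a$ and $X_{a'}$ lie in one ball of radius $1+\eps$. Take $u:X_a^*\to X_{a'}^*$ with $\|u\|\le1$ and $\|u^{-1}\|\le1+3\eps$. Fix $x\in K_a\cap Q$. Since $u\delta_x$ is a convex combination of the functionals $\pm\delta_y$, $y\in K_{a'}$, there are $x'\in K_{a'}$ and a sign $s_x$ such that $\nu:=s_xu^{-1}\delta_{x'}$ satisfies $\nu(p_x)\ge1$. Write $\nu=\sum_{y\in K_a}c_y\delta_y$ with $\sum|c_y|\le1+3\eps$. Then
\[
\sum\bigl(|c_y|-c_yp_x(y)\bigr)\le3\eps .
\]
By \eqref{peak}, the negative $c_y$ have total mass at most $3\eps$, so $|\sum c_y-1|\le3\eps$. Also $\sum|c_y|\rho(x,y)^2\le C\eps$. Now \eqref{dual} and the Cauchy--Schwarz inequality give $\|\nu-\delta_x\|\le C\sqrt\eps$, and thus
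\begin{equation}\label{near}
\|s_x\delta_{x'}-u\delta_x\|\le C\sqrt\eps .
\end{equation}
Here $C$ does not depend on $\gamma$.

If $x,y\in K_a\cap Q$ and $|x-y|\le h$, then $\|s_x\delta_{x'}-s_y\delta_{y'}\|<2$. Evaluating at the constant function $1$ gives $s_x=s_y$. Any two points of $K_a\cap Q$ are joined by a chain of such steps, so all the signs coincide. Distinct points of $K_a\cap Q$ have $\rho(x,y)\ge c\gamma\sqrt\eps$. For large $\gamma$, it follows from \eqref{dual} and \eqref{near} that
\[
\tfrac15\rho(x,y)\le\rho(x',y')\le3\rho(x,y)\qquad(x,y\in K_a\cap Q).
\]
Taking for $y$ another point of the cluster of $x$, we get $0<\rho(x',y')<\frac14$. Hence $x'\notin K_0$, that is, $x'\in Q$. By \eqref{rho}, the map $x\mapsto x'$ changes $\min\{1,d|x-y|\}$ by a factor of at most $\lambda$ in either direction.

Consequently this map sends each cluster injectively into a cluster, and different clusters into different ones. It induces a permutation $\pi$ of $\Gamma$ such that $a\le a'\circ\pi$ and
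\begin{equation}\label{perm}
|\pi(z)-\pi(w)|\le(\lambda+1)h\quad\text{whenever}\quad|z-w|=h .
\end{equation}
In particular $\sum a\le\sum a'$. By symmetry the sums are equal, so $a=a'\circ\pi$.

Choosing the values of $\pi$ along a spanning tree of the grid, we see that at most $M(2\lambda+3)^{nM}\le(A/2)^M$ permutations satisfy \eqref{perm}. So a ball of radius $1+\eps$ contains $X_a$ for at most $(A/2)^M$ of the $A^M$ functions $a$. Hence $H(\fP_{d,n},\eps)\ge M\ln2\ge cd^n\eps^{-n/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{te2}]
We construct a configuration with many linear relations between point evaluations, and encode $Y$ in a first-order perturbation of these relations.

Write $s(x):=x_1+\dots+x_n$. The Lagrange basis of $\PP_d^n$ for the nodes $\Delta:=\{z\in\Z_+^n:s(z)\le d\}$ is
\[
\ell_z(x)=\binom{x_1}{z_1}\cdots\binom{x_n}{z_n}\binom{d-s(x)}{d-s(z)},\qquad z\in\Delta .
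\]
Since $nb^2\le d$, there are exactly $b^n$ nodes $\alpha$ with
\[
s(\alpha)=d,\qquad\alpha_i<b\ \ (1<i<n),\qquad\alpha_n<b^2 ,
\]
and all of them have $\alpha_1\ge b^2$. Let $A$ consist of $m$ of these nodes. Put $Z:=\Delta\setminus A$ and $V:={\rm span}\{\ell_\alpha:\alpha\in A\}$.

The index set
\[
J:=\{0,1,\dots,b^2-1\}\times\{b-1,2b-1,\dots,b^2-1\}^{n-2}
\]
has $b^n$ elements. To $\beta\in J$ we attach the box
\[
Q_\beta:=\{z\in\Z^n:\ z_1=\beta_1,\ \ \beta_i-b<z_i\le\beta_i\ (1<i<n),\ \ 0\le z_n<b^2\}.
\]
These boxes are disjoint subsets of $Z$.

Every $g\in V$ vanishes on $Z$ and on the hyperplanes $x_1=\beta_1$. On such a hyperplane, $\partial_1\ell_\alpha$ is a nonzero multiple of $\prod_{i\ge2}\binom{x_i}{\alpha_i}$. These products are linearly independent. Their degree is less than $b$ in each of $x_2,\dots,x_{n-1}$ and less than $b^2$ in $x_n$, so they remain independent on $Q_\beta$. Therefore, for each $\beta\in J$,
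\begin{equation}\label{span}
\text{the functionals}\ \ g\mapsto\partial_1g(z),\ z\in Q_\beta,\ \ \text{span}\ V^* .
\end{equation}

Let $y_\beta:=(\beta,\sigma)\in\RR^n$. Since $(\beta,0)\in\Delta$, we can fix $\sigma\in(0,1)$ so small that
\begin{equation}\label{leb}
\sum_{z\in\Delta}|\ell_z(y_\beta)|\le\tfrac54\qquad(\beta\in J).
\end{equation}
By the formula for $\ell_z$, we have $\ell_z(y_\beta)\ne0$ if and only if $z_i\le\beta_i$ for all $i<n$. In particular, $\ell_z(y_\beta)\ne0$ for $z\in Q_\beta$, while for $z\in Q_{\beta'}$ this can happen only if $\beta'\le\beta$ coordinatewise.

Identify $Y$ linearly with $V$, so that $\|g\|_Y=\max_{\beta\in J}|\phi_\beta(g)|$ for some $\phi_\beta\in V^*$. We choose real numbers $\xi_z$, equal to zero outside the boxes, such that
\begin{equation}\label{system}
-\sum_{z\in Z}\xi_z\,\ell_z(y_\beta)\,\partial_1g(z)=\phi_\beta(g)\qquad(g\in V,\ \beta\in J).
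\end{equation}
This is possible because the system is triangular. Treat the indices $\beta$ in increasing order of their coordinate sums, and solve the equation with index $\beta$ for $(\xi_z)_{z\in Q_\beta}$ by means of \eqref{span}.

For small $\tau>0$ the nodes $z^\tau:=z+\tau\xi_ze_1$, $z\in\Delta$, have a Lagrange basis $\ell^\tau_z$, and $\ell^\tau_z\to\ell_z$ as $\tau\to0$. Put
\[
K_\tau:=\{z^\tau:z\in Z\}\cup\{y_\beta:\beta\in J\}.
\]
For $a\in\RR^Z$ and $g\in V$ define
\[
f_\tau:=\frac g\tau+\sum_{z\in Z}\Bigl(a_z-\frac{g(z^\tau)}\tau\Bigr)\ell^\tau_z .
\]
Then $f_\tau(z^\tau)=a_z$ for $z\in Z$ and $f_\tau=g/\tau$ on $A$. So $(a,g)\mapsto f_\tau$ is a linear isomorphism onto $\PP_d^n$. We have $g(y_\beta)=0$ and $g(z^\tau)/\tau\to\xi_z\partial_1g(z)$. In view of \eqref{system}, $\|f_\tau\|_{K_\tau}$ converges, uniformly for bounded $(a,g)$, to
\[
\nu(a,g):=\max\Bigl\{\|a\|_\infty,\ \max_{\beta\in J}\Bigl|\sum_{z\in Z}a_z\ell_z(y_\beta)+\phi_\beta(g)\Bigr|\Bigr\}.
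\]
By \eqref{leb},
\[
\max\{\|a\|_\infty,\tfrac49\|g\|_Y\}\le\nu(a,g)\le\tfrac72\max\{\|a\|_\infty,\tfrac49\|g\|_Y\}.
\]
Hence $K=K_\tau$ has the required properties for small $\tau$.
\end{proof}

For Corollary \ref{c1} we use Gluskin's method \cite{G}; see \cite{LRT} and \cite{P} for related counts of well-separated spaces. We need a version that gains a logarithm in the exponent and tolerates an $\ell^\infty$-summand of arbitrary dimension.

\begin{Lm}\label{gluskin}
For $0<\eta<\frac12$ there are integers $q,m_0$ with the following property. For every even $m\ge m_0$ and every $k\ge0$ there are at least $m^{m^2}$ subspaces $Y\subset\ell^\infty_{qm}$ of dimension $m$ such that the spaces $Y\oplus_\infty\ell^\infty_k$ have mutual distances greater than $R:=m^{1/2-\eta}$.
\end{Lm}

\begin{proof}
In this proof $c,C$ are absolute constants, and $B_2$ is the Euclidean unit ball of $\RR^m$. By Kashin's theorem \cite{K}, the standard basis $x_1,\dots,x_m$ can be supplemented by a second orthonormal basis $x_{m+1},\dots,x_{2m}$ so that
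\begin{equation}\label{kashin}
\sum_{i\le2m}|\langle v,x_i\rangle|\ge c\sqrt m\,|v|\qquad(v\in\RR^m).
\end{equation}
Put $q:=2+\lceil6/\eta\rceil$. Given further vectors $x_{2m+1},\dots,x_{qm}\in B_2$, let $Y$ be $\RR^m$ with the norm $\max_i|\langle\cdot,x_i\rangle|$. The unit ball $G$ of $Y^*$ is the absolutely convex hull of the $x_i$, and $m^{-1/2}B_2\subset G\subset B_2$.

Fix such a space $Y$. Let $Y'$, with dual ball $G'$, be built in the same way from independent vectors $x'_i$, $2m<i\le qm$, uniformly distributed in $B_2$. We show that
\begin{equation}\label{prob}
\mathbb P\bigl\{d_{BM}(Y\oplus_\infty\ell^\infty_k,\,Y'\oplus_\infty\ell^\infty_k)\le R\bigr\}\le m^{-m^2}.
\end{equation}
A maximal family with mutual distances greater than $R$ then has the required size.

Suppose the event in \eqref{prob} occurs. Writing an isomorphism and its inverse in block form, we get ${\rm id}_Y=BA+B_1A_1$. Here $A:Y\to Y'$ and $A_1:Y\to\ell^\infty_k$ have norms at most $1$, while $B:Y'\to Y$ and $B_1:\ell^\infty_k\to Y$ have norms at most $R$.

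We can write $B_1A_1=\sum_j\langle\cdot,u_j\rangle v_j$, where $u_j\in G$ and $\sum_j|\langle v_j,x_i\rangle|\le R$ for each $i$. Summing over $i\le2m$ and using \eqref{kashin}, we find $\sum_j|v_j|\le CR\sqrt m\le m/8$ for large $m$. This bounds the trace-class norm of $B_1A_1$, so at most $m/4$ of its singular values exceed $\frac12$. Further, $B^*x_i\in RG'\subset RB_2$ for $i\le m$, so the Hilbert--Schmidt norm of $B$ is at most $R\sqrt m$. Thus at most $m/4$ singular values of $B$ exceed $2R$.

It follows that $\frac12|v|\le|BAv|\le2R|Av|$ on a subspace of dimension $p:=m/2$. Also $A^*G'\subset G$, which gives $\|A\|_{HS}\le\sqrt m$. So $A$ belongs to the set $\mathcal A$ of matrices with $\|A\|_{HS}\le\sqrt m$ and with $p$-th singular value at least $1/(4R)$. This set contains an $m^{-1/2}$-net, in the Hilbert--Schmidt norm, of cardinality at most $(3m)^{m^2}$. For a nearest element $A_0$ of the net we have $A_0^*x'_i\in2G$ for all $i$.

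Now fix $A_0\in\mathcal A$. Let $P$ be the orthogonal projection onto the span of $p$ leading left singular vectors of $A_0^*$. For $x$ uniform in $B_2$, the density of $PA_0^*x$ is at most
\[
(4R)^p\,\frac{\vol_{m-p}B_2^{m-p}}{\vol_mB_2^m}\le(CR\sqrt m)^p .
\]
By Carath\'eodory's theorem, $PG$ is covered by the absolutely convex hulls of $p$-tuples of the vectors $Px_i$. Hence
\[
\vol_p(2PG)\le\binom{qm}{p}\frac{4^p}{p!}\le\Bigl(\frac{Cq}m\Bigr)^p ,
\]
and $\mathbb P\{A_0^*x\in2G\}\le(Cqm^{-\eta})^{m/2}$. By independence and the union bound, the probability in \eqref{prob} is at most
\[
(3m)^{m^2}\,(Cqm^{-\eta})^{(q-2)m^2/2}.
\]
As $\eta(q-2)\ge6$, this does not exceed $m^{-m^2}$ for large $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Apply Lemma \ref{gluskin} with $\eta=\delta/n$, the largest even $m$ such that $qm\le b^n$, and $k=N-m$. Then $m\ge c(n,\delta)d^{n/2}$. Theorem \ref{te2} provides $m^{m^2}$ spaces in $\fP_{d,n}$ with mutual distances greater than $m^{1/2-\eta}/16$. For large $d$ this exceeds $d^{\,n/4-\delta}$.
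\end{proof}

\begin{proof}[Proof of Theorem \ref{te3}]
For the upper bound we use two ideas from numerical linear algebra: displacement rank (see, e.g., \cite{BT}) and hierarchical approximation of the Cauchy kernel \cite{GR}. We combine them with a change of density in the spirit of Lewis \cite{L}.

Let $K$ be $d$-determining. Let $Z\subset K$ be a set of Fekete points, with Lagrange basis $(\ell_z)_{z\in Z}$, so that $\|\ell_z\|_K\le1$. Put $S:=S_K\cup Z$ and $M:=\card S\le Cd^n$. Choose a linear function $t$ on $\RR^n$ that is injective on $S$. For $f\in\PP^n_{d-1}$, interpolation of $f$ and $tf$ gives
\[
\sum_{z\in Z}(t(x)-t(z))\,\ell_z(x)f(z)=0 .
\]
Hence the $S\times Z$ matrix $G_{xz}:=(t(x)-t(z))\ell_z(x)$ has rank at most $N_d-N_{d-1}\le Cd^{n-1}$.\smallskip

{\em Step 1. A tree of subsets.} Let $I\subset S$ have at least two points. We split it into nonempty parts $I',I''$ so that the matrix $\bigl(1/(t(x)-t(y))\bigr)_{x\in I',\,y\in I''}$ is approximated entrywise, with relative error at most $1/(3N)$, by a matrix of rank at most $C\ln^2d$.

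If $\card I\le8$, split off one point. Otherwise identify $I$ with $t(I)$ and put $k:=\lceil\card I/4\rceil$. After an affine change of variable, $[-1,1]$ is a shortest interval containing $k$ points of $I$. Then $(-2,2)$ contains at most $2k-2<\frac12\card I$ points. So there is $\theta\in[1,2-\frac1M]$ such that no point of $I$ has modulus in $(\theta,\theta+\frac1M)$. Put $I':=I\cap[-\theta,\theta]$ and $I'':=I\setminus I'$. Both parts have at most $\frac34\card I$ points.

Divide $[-\theta,\theta]$ into at most $C\ln M$ intervals, each no longer than its distance to $I''$. For $x$ in such an interval, with midpoint $x_0$, and $y\in I''$, we have
\[
\frac1{y-x}=\sum_{j\ge0}\frac{(x-x_0)^j}{(y-x_0)^{j+1}},\qquad\Bigl|\frac{x-x_0}{y-x_0}\Bigr|\le\frac13 .
\]
Truncation after $C\ln N$ terms gives the required approximation.

Starting from $S$ and splitting repeatedly, we get a binary tree with $h\le C\ln d$ levels, whose leaves are singletons. Each pair $x\ne z$ is separated at exactly one node. Multiplying $G_{xz}$ by the corresponding approximation of $1/(t(x)-t(z))$, and putting $\widetilde\ell_z(z):=1$, we get functions $\widetilde\ell_z$ on $S$ with
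\[
|\widetilde\ell_z-\ell_z|\le\tfrac1{3N}\ \ \text{on}\ S,\qquad\widetilde\ell_z=\ell_z\ \ \text{on}\ Z .
\]
Let $E\subset\ell^\infty(S)$ be their span. Together with \eqref{SK} this gives $d_{BM}(\PP_d^n|_K,E)\le3$.

The complement of a node $I$ is a union of at most $h$ siblings of nodes containing $I$. Ranks are submultiplicative under entrywise products. So the matrix $(\widetilde\ell_z(x))$ with $x\in S\setminus I$, $z\in Z\cap I$ has rank at most $r:=\lceil Cd^{n-1}\ln^3d\rceil$. Therefore the subspace $E_I\subset E$ of functions supported in $I$ satisfies
\[
\card(Z\cap I)-r\le\dim E_I\le\card(Z\cap I).
\]
Thus $m_I:=\dim E_I-\dim E_{I'}-\dim E_{I''}\le2r$, where for a leaf we put $E_{I'}=E_{I''}=0$.\smallskip

{\em Step 2. A change of density.} Let $\mu$ be a strictly positive probability measure on $S$. Denote by $W_I$ the orthogonal complement of $E_{I'}\oplus E_{I''}$ in $E_I\subset L^2(\mu)$. Then $E$ is the orthogonal sum of the $W_I$, and $\dim W_I=m_I$. We discard the nodes with $m_I=0$. Let $\kappa_I$ be the sum of the squares of an orthonormal basis of $W_I$, and put
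\[
w_\mu:=\sum_I\frac{\mu(I)}{m_I}\,\kappa_I .
\]
This function depends continuously on $\mu$, and $\int w_\mu\,d\mu=\sum_I\mu(I)\le h$.

Send $\mu$ to the normalization of the measure with weights $\frac1M+\mu_xw_\mu(x)$. This is a continuous self-map of the convex compact set of probability measures with all weights at least $\frac1{M(h+1)}$. By Brouwer's theorem it has a fixed point $\mu$, and for this measure $w_\mu\le h+1$ on $S$.

For $f=\sum f_I$ with $f_I\in W_I$, put $\nu_I(f):=(m_I/\mu(I))^{1/2}\|f_I\|_{L^2(\mu)}$. Since $W_I$ is supported in $I$, we have
\begin{equation}\label{sand1}
\nu_I(f)^2\le m_I\|f\|_\infty^2 .
\end{equation}
Each point of $S$ lies in at most $h$ nodes. So by the Cauchy--Schwarz inequality
\begin{equation}\label{sand2}
|f(x)|\le\sum_{I\ni x}\Bigl(\frac{\mu(I)\kappa_I(x)}{m_I}\Bigr)^{1/2}\nu_I(f)\le(h+1)\max_I\nu_I(f).
\end{equation}

Identify $E$ with $\RR^N$ so that the $\nu_I$ become the Euclidean norms of consecutive blocks of coordinates, of lengths $m_I\le2r$. Independently of $K$, cut the $N$ coordinates into consecutive segments of length $2r$, the last one possibly shorter. Let $F$ be $\RR^N$ normed by the maximum of the Euclidean norms of the segments. A block meets at most two segments, and a segment is covered by blocks of total length at most $6r$. Hence \eqref{sand1} and \eqref{sand2} give
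\[
d_{BM}(E,F)\le\sqrt{12r}\,(h+1)\le Cd^{(n-1)/2}(\ln d)^{5/2}.
\]
This proves the first assertion and the upper bound for the diameter.\smallskip

{\em Step 3. The lower bound.} This is the classical averaging argument for projection constants; compare \cite{DGM}. The space $\ell^\infty_N=\PP_d^n|_\Delta$ belongs to $\fP_{d,n}$. If a subspace of a Banach space is at distance $R$ from $\ell^\infty_N$, then it is the range of a projection of norm at most $R$. For $n=1$, every projection of $C[-1,1]$ onto $\PP_d^1$ has norm at least $c\ln d$ by the Lozinski--Kharshiladze theorem \cite[Ch.~9]{DL}.

For $n\ge2$ let $K$ be the Euclidean unit ball. Regard $\PP_d^n|_K$ as the subspace of $C(\mathbb S^n)$ formed by the polynomials of degree at most $d$ that are even in $x_{n+1}$. Let $P$ be a projection onto it. The average of $P$ over the orthogonal group acts on the spherical harmonics of degree $j$ as a scalar $\lambda_j$, and $\lambda_j=0$ for $j>d$. The compression of $P$ to the harmonics of degree $d$ is a projection onto those even in $x_{n+1}$. Taking traces gives $\lambda_d\ge\frac12$.

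Thus the average is convolution with the polynomial
\[
k=\sum_{j\le d}\lambda_j\,\frac{j+\alpha}{\alpha}\,C_j^\alpha,\qquad\alpha:=\frac{n-1}2 ,
\]
where $C_j^\alpha$ are the Gegenbauer polynomials. The leading coefficient of $k$ is at least $c\,2^dd^\alpha$. So the trigonometric polynomial $k(\cos\theta)\sin^{n-1}\theta$ has a Fourier coefficient of modulus at least $cd^\alpha$. Consequently
\[
\|P\|\ge c\int_0^\pi|k(\cos\theta)|\sin^{n-1}\theta\,d\theta\ge c\,d^{(n-1)/2}.\qedhere
\]
\end{proof}

\end{document}
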